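\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dom}{dom}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Rq}{\mathcal{R}_q}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ud}{u^\dagger}

\title{Exact Convergence Rates and Saturation\\ for Sparse $l^q$ Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

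\begin{abstract}
We determine the worst case error with which Tikhonov regularization with an $l^q$ penalty term, $1<q\le 2$, recovers a sparse solution from Hilbert space data. For a bounded linear operator we give a formula for the $l^q$ error that is exact up to constant factors at every small noise level $\delta$. It requires neither a source condition nor injectivity. We deduce a necessary and sufficient condition for each H\"older rate and prove that the method saturates at $\delta^{2/(q+1)}$. For $q<2$ and non-linear operators with Lipschitz continuous derivative, every rate faster than $\sqrt{\delta}$ is determined by the linearization, provided that the penalty minimizing solution is unique and the derivative is injective on its support.
\end{abstract}

\section{Introduction}

Suppose that an operator equation $F(u)=v$ on a Hilbert space $U$ has a solution $\ud$ with only finitely many non-zero coefficients in an orthonormal basis $(\phi_i)$, and that data $v^\delta$ with $\norm{v^\delta-v}\le\delta$ are given. Following \cite{DDD04}, one approximates $\ud$ by a minimizer $u_\alpha^\delta$ of
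\begin{equation}\label{eq:T}
\T_{\alpha,v^\delta}(u)=\frac12\norm{F(u)-v^\delta}^2+\frac{\alpha}{q}\,\Rq(u)\,,
\qquad
\Rq(u)=\sum_i w_i\abs{\inner{\phi_i}{u}}^q\;.
\end{equation}
Grasmair, Haltmeier, and Scherzer \cite[Theorems 14 and 15]{GHS08} proved the rate $O(\delta^{1/q})$ for $1\le q\le2$. They assume an injectivity property of $F'(\ud)$ and an inequality that combines a source condition with a restriction on the non-linearity. For a linear operator this inequality is the range condition $\partial\Rq(\ud)\cap\range(F^*)\ne\emptyset$.

For $q=1$ and linear operators, the conditions for the rate $O(\delta)$ are now well understood \cite{FG18,GHS11}. For $1<q<2$, later work has mainly supplied further upper bounds. Frick and Grasmair \cite[Section 5.3]{FrG12} obtained the rate $\delta^{2\nu/(2\nu+q-1)}$ for sparse solutions from a fractional source condition of order $\nu\le1/2$, within an analysis of the augmented Lagrangian method. Miller \cite{Mil21} derived rates up to $\delta^{1/q}$ for solutions that need not be sparse. Stronger source conditions improve the rates in the Bregman distance \cite{Gra13,Hei09,Neu09,NHHKT10,Res05}, and norm rates beyond $\delta^{1/q}$ can be obtained by combining such estimates with the argument of \cite{GHS08}. The converse results of \cite{Fle18,Mil21} concern low order rates in Bregman type distances and in the image space. In contrast, for the quadratic method one knows which solutions produce which H\"older rate, and that $\delta^{2/3}$ is the limit \cite{Gro84,Neu97}. We are not aware of such a theory for $1<q<2$.
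\medskip

In this paper we determine the error itself. Let $F=A$ be linear, let $\xi$ be the gradient of $\Rq/q$ at $\ud\neq0$, and let $\norm{\cdot}_*$ be the norm dual to $\norm{\cdot}_q=\Rq^{1/q}$. We show that the best achievable worst case error in the norm $\norm{\cdot}_q$ lies between two constant multiples of
\[
e(\delta)=\inf\Bigl\{t>0:\ \delta\norm{Az}\le t\norm{A^*Az}_*\ \text{ whenever }\ \inner{\xi}{z}\ge t^{q-1}\norm{z}_q\Bigr\}
\]
(see Theorem~\ref{th:exact}). This holds for every bounded operator with values in a Hilbert space and for every sparse $\Rq$-minimizing solution. The upper bound is attained by an a priori parameter choice. The lower bound holds even if $\alpha$ is chosen with knowledge of both $v^\delta$ and $\ud$.

It follows that, for $0<\theta\le1$, the error is $O(\delta^{2\theta/(2\theta+q-1)})$ if and only if
\[
\abs{\inner{\xi}{z}}\le C\norm{A^*Az}_*^{\theta}\,\norm{z}_q^{1-\theta}\qquad\text{for all }z\,,
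\]
and that it is never $o(\delta^{2/(q+1)})$ unless $A$ has closed range on $l^q$ (see Theorem~\ref{th:converse}). The rate of \cite{GHS08} is the case $\theta=1/2$, where our condition is strictly weaker than the range condition. All these exponents are sharp in the norm of $U$ as well. We also show that for $q<2$ fractional source conditions in $U$ of order $\nu>1/2$ do not in general improve the exponent $1/q$, which addresses a question raised in \cite{Gra20}.

Finally, we prove for $q<2$ that the same function $e$ describes the error for non-linear operators, as soon as one of the two is $o(\sqrt\delta)$ (see Theorem~\ref{th:nonlinear}). Neither the non-linearity condition of \cite{GHS08} nor a smallness condition as in \cite{EKN89} is needed, and the threshold $\sqrt\delta$ is sharp.

\section{Notational Preliminaries}

Throughout, $U$ and $V$ are real Hilbert spaces, $1<q\le2$, $q_*=q/(q-1)$, and $w_i\ge w_{\min}>0$. We equip $X:=\dom(\Rq)$ with the norm $\norm{u}_q:=\Rq(u)^{1/q}$. Since $\norm{u}_U\le w_{\min}^{-1/q}\norm{u}_q$, all our upper bounds also hold in $U$. The coordinates $u_i:=w_i^{1/q}\inner{\phi_i}{u}$ identify $X$ with $l^q$ and $X^*$ with $l^{q_*}$. The norm of $X^*$ is $\norm{\cdot}_*$, and that of $V$ is $\norm{\cdot}$. The gradient of $\Rq/q$ is $j(u):=(\abs{u_i}^{q-1}\sgn u_i)_i$, and a coordinatewise estimate gives
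\begin{equation}\label{eq:holder}
\norm{j(u)-j(\tilde u)}_*\le2\norm{u-\tilde u}_q^{q-1}\;.
\end{equation}

We fix $\ud\ne0$ with finite support $J$ and put $v:=F(\ud)$ and $\xi:=j(\ud)$. Let $P$ and $Q$ be the coordinate projections onto $J$ and its complement. Using convexity in the coordinates belonging to $J$, we have for all $h\in X$
\begin{align}
\Rq(\ud+h)-\Rq(\ud)&\ge q\inner{\xi}{h}+\norm{Qh}_q^q\,,\label{eq:convex}\\
\inner{j(\ud+h)-\xi}{h}&\ge\norm{Qh}_q^q\;.\label{eq:monotone}
\end{align}
As in \cite{Neu97}, the performance of the method is measured by
\[
E(\delta):=\sup_{\norm{v^\delta-v}\le\delta}\ \inf\bigl\{\norm{u-\ud}_q:\alpha>0,\ u\in\argmin\T_{\alpha,v^\delta}\bigr\}\;.
\]
No parameter choice rule has a smaller worst case error. The positive constants $c$ and $C$ may depend on $F$, $\ud$, and $\Rq$, but not on $\alpha$, $\delta$, or the data. We write $f\asymp g$ if $cg\le f\le Cg$ for all small arguments.

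\begin{assumption}\label{as:linear}
The operator $A\colon X\to V$ is linear and bounded, and $\xi$ vanishes on $\ker A$.
\end{assumption}

The second condition only says that $\ud$ is the $\Rq$-minimizing solution of $Au=A\ud$. From here to the end of Section~\ref{se:source} we let Assumption~\ref{as:linear} hold and take $F=A$. Then \eqref{eq:T} has a unique minimizer $u_\alpha^\delta=\ud+h$, which is characterized by
\begin{equation}\label{eq:opt}
A^*(\eta-Ah)=\alpha\,j(\ud+h)\,,\qquad \eta:=v^\delta-v\;.
\end{equation}

Put $\mu(z):=\norm{A^*Az}_*/\norm{Az}$ if $Az\neq0$, and $\mu(z):=0$ otherwise. Note that
\begin{equation}\label{eq:CS}
\norm{Az}^2\le\norm{A^*Az}_*\norm{z}_q\,,\qquad\text{and hence}\qquad \norm{Az}\le\mu(z)\norm{z}_q\;.
\end{equation}
For $0<t<\norm{\ud}_q$ we define the convex cone
\[
K_t:=\bigl\{z\in X:\inner{\xi}{z}\ge t^{q-1}\norm{z}_q\bigr\}\,,
\]
which contains $\ud$ and meets $\ker A$ only in zero, and the functions
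\begin{align*}
\Delta(t)&:=t\,\inf\bigl\{\mu(z):z\in K_t\setminus\{0\}\bigr\}\,,\\
a(t)&:=t\,\inf\bigl\{\norm{A^*Az}_*:\inner{\xi}{z}-t^{q-1}\norm{z}_q=1\bigr\}\;.
\end{align*}
The function of the introduction is $e(\delta)=\inf\{t:\Delta(t)\ge\delta\}$. The function $a$ will provide the regularization parameter.

\begin{lemma}\label{le:basic}
The quotient $\Delta(t)/t$ is positive, non-decreasing, and at most $\norm{A}$. In particular, $e(\delta)$ is well-defined and positive for small $\delta$, and $e(\delta)\to0$ as $\delta\to0$. Moreover, $a(t)>0$, and $a(t)=O(t)$ as $t\to0$.
\end{lemma}

\begin{proof}
The cones $K_t$ decrease as $t$ increases, and $\mu\le\norm{A}$. As $X$ is reflexive, $\xi$ lies in the closure of $\range(A^*)$. Choose $\omega\in V$ with $\norm{\xi-A^*\omega}_*\le t^{q-1}/2$. Then
\[
\inner{\xi}{z}-\tfrac12t^{q-1}\norm{z}_q\le\norm{\omega}\norm{Az}\qquad\text{for all }z\in X\;.
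\]
With \eqref{eq:CS} this yields $\Delta(t)\ge t^q/(2\norm{\omega})$. Every $z$ admissible in the definition of $a(t)$ lies in $K_t$ and satisfies $\norm{Az}\ge1/\norm{\omega}$, whence $a(t)\ge\Delta(t)/\norm{\omega}$. Taking for $z$ a multiple of $\ud$ shows that $a(t)=O(t)$.
\end{proof}

\section{Exact Convergence Rates}

The proof in \cite{GHS08} estimates $Qh$ by the penalty term and $Ph$ by the injectivity of the operator on $PX$. We use the same splitting. The next lemma shows, however, that for $q>1$ the curvature of $\Rq$ on the support can take the place of injectivity.

\begin{lemma}\label{le:support}
For every $B>0$ there exists $C>0$ such that
\begin{equation}\label{eq:support}
\norm{h}_q\le C\bigl(\norm{Ah}+\norm{Qh}_q\bigr)
\end{equation}
whenever $\norm{h}_q\le B$ and $j(\ud+h)$ vanishes on $\ker A$. If $A$ is injective on $PX$, then \eqref{eq:support} holds for all $h\in X$.
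\end{lemma}

\begin{proof}
Write $Ph=n+m$, where $n\in PX\cap\ker A$ and $m$ lies in a fixed complement of this subspace in the finite dimensional space $PX$. Then
\[
\norm{m}_q\le C\norm{APh}\le C\bigl(\norm{Ah}+\norm{Qh}_q\bigr)\,,
\]
which proves the last assertion. For $i\in J$ the function $s\mapsto\abs{s}^{q-1}\sgn s$ is continuous, strictly increasing, and has a finite positive derivative at $\ud_i\ne0$. Thus $j(\ud+h)_i-\xi_i=d_ih_i$ with $c\le d_i\le C$, uniformly for $\norm{h}_q\le B$. Both $j(\ud+h)$ and $\xi$ vanish at $n$, so $\sum_{i\in J}d_i(n_i+m_i)n_i=0$. Therefore $\norm{n}_q\le C\norm{m}_q$.
\end{proof}

\begin{proposition}[Error Estimate]\label{pr:estimate}
Let $M\ge1$, $0<t\le1$, and $0<\alpha\le Mt$. Assume that
\begin{equation}\label{eq:key}
\delta\norm{Az}+\alpha\abs{\inner{\xi}{z}}\le M\bigl(t\norm{A^*Az}_*+\alpha t^{q-1}\norm{z}_q\bigr)\qquad\text{for all }z\in X\;.
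\end{equation}
Then $\norm{u_\alpha^\delta-\ud}_q\le Ct$ whenever $\norm{v^\delta-v}\le\delta$, where $C$ depends on $M$ but not on $t$.
\end{proposition}

\begin{proof}
The right hand side of \eqref{eq:key} is the support function of the convex and weakly compact set $\{A^*A\tilde h+\alpha r:\norm{\tilde h}_q\le Mt,\ \norm{r}_*\le Mt^{q-1}\}\subset X^*$. By the separation theorem, this set contains $A^*\eta-\alpha\xi$. Hence there exist $\tilde h$ and $r$ with
\begin{equation}\label{eq:approx}
A^*(\eta-A\tilde h)=\alpha(\xi+r)\,,\qquad\norm{\tilde h}_q\le Mt\,,\qquad\norm{r}_*\le Mt^{q-1}\;.
\end{equation}
Let $u=u_\alpha^\delta=\ud+h$, $x:=j(u)-\xi$, and $d:=\norm{h}_q$. We may assume that $d\ge t$. We subtract \eqref{eq:opt} from \eqref{eq:approx}, apply the result to $h-\tilde h$, and use \eqref{eq:holder} and $td^{q-1}\le t^{q-1}d$. This gives
\begin{equation}\label{eq:stab}
\alpha^{-1}\norm{A(h-\tilde h)}^2+\inner{x}{h}=\inner{x}{\tilde h}+\inner{r}{h-\tilde h}\le Ct^{q-1}d\;.
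\end{equation}
By H\"older's inequality, $\inner{x}{h}\ge(\norm{u}_q^{q-1}-\norm{\ud}_q^{q-1})(\norm{u}_q-\norm{\ud}_q)$. This grows faster than linearly in $d$, so \eqref{eq:stab} implies that $d\le C$. By \eqref{eq:opt}, $j(u)$ vanishes on $\ker A$, and Lemma~\ref{le:support} applies. From \eqref{eq:monotone} and \eqref{eq:stab} we obtain $\norm{Qh}_q^q\le Ct^{q-1}d$ and $\norm{Ah}\le Ct+C(td)^{1/2}$. Consequently
\[
d/t\le C\bigl(1+(d/t)^{1/2}+(d/t)^{1/q}\bigr)\,,
\]
which bounds $d/t$, because $q>1$.
\end{proof}

The inequality $\delta\le\Delta(t)$ only involves the cone $K_t$. For a suitable $\alpha$ it nevertheless implies \eqref{eq:key} on the whole space.

\begin{lemma}\label{le:cone}
If $\delta\le\Delta(t)$ and $\alpha=a(t)$, then \eqref{eq:key} holds with $M=3$.
\end{lemma}

\begin{proof}
We may assume that $\inner{\xi}{z}\ge0$. Put $\lambda:=t^{q-1}\norm{z}_q$. By homogeneity, the definition of $a(t)$ gives
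\[
\alpha\inner{\xi}{z}\le t\norm{A^*Az}_*+\alpha\lambda\;.
\]
Now let $\inner{\xi}{y}-t^{q-1}\norm{y}_q=1$. Then $y\in K_t$. Also $z+\lambda y\in K_t$, since $\inner{\xi}{z+\lambda y}\ge t^{q-1}(\norm{z}_q+\lambda\norm{y}_q)$. Therefore
\[
\delta\norm{Az}\le\delta\norm{A(z+\lambda y)}+\lambda\delta\norm{Ay}\le t\norm{A^*Az}_*+2\lambda t\norm{A^*Ay}_*\;.
\]
The infimum over $y$ yields $\delta\norm{Az}\le t\norm{A^*Az}_*+2\alpha\lambda$. It remains to add the two estimates.
\end{proof}

\begin{theorem}[Exact Rate]\label{th:exact}
Let Assumption~\ref{as:linear} hold and $F=A$. For all sufficiently small $\delta$ and for $\alpha=a(2e(\delta))$ we have
\[
2^{-1/(q-1)}\,e(\delta)\le E(\delta)\le\sup_{\norm{v^\delta-v}\le\delta}\norm{u_\alpha^\delta-\ud}_q\le C\,e(\delta)\;.
\]
\end{theorem}

\begin{proof}
For $t=2e(\delta)$ we have $\Delta(t)\ge\delta$. The upper bound therefore follows from Lemmas~\ref{le:basic} and~\ref{le:cone} and Proposition~\ref{pr:estimate}.

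For the lower bound let $0<t<e(\delta)$. Then there exists $z\in K_t$ with $t\norm{A^*Az}_*<\delta\norm{Az}$. We choose the noise $\eta:=-\delta Az/\norm{Az}$. Suppose that for some $\alpha>0$ the minimizer $u=\ud+h$ satisfies $\norm{h}_q\le2^{-1/(q-1)}t$. By \eqref{eq:holder},
\[
\inner{j(u)}{z}\ge\bigl(t^{q-1}-2\norm{h}_q^{q-1}\bigr)\norm{z}_q\ge0\;.
\]
On the other hand, \eqref{eq:opt} shows that
\[
\alpha\inner{j(u)}{z}=-\delta\norm{Az}-\inner{A^*Az}{h}\le-\delta\norm{Az}+t\norm{A^*Az}_*<0\;.
\]
This contradiction proves that $E(\delta)\ge2^{-1/(q-1)}t$.
\end{proof}

\begin{remark}
In \cite{GHS08} the residual is raised to a general power $p$. For $p>1$ and $v^\delta\neq0$ this changes \eqref{eq:opt} only by a positive factor, which can be absorbed into $\alpha$. Hence $E(\delta)$ is the same for all $p>1$ (compare \cite{NHHKT10}).
\end{remark}

\section{Source Conditions and Saturation}\label{se:source}

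We now determine when $e(\delta)$ is bounded by a given power of $\delta$. In the quadratic case, converse and saturation results rest on the spectral decomposition of $A^*A$. As a substitute we use the $K$-functional of real interpolation \cite{BL76}. For $z\in X$ and $s>0$ let
\[
f_z(s):=\min_{y\in X}\bigl(\norm{A(z-y)}+s\norm{y}_q\bigr)\,,
\]
and let $z_s$ be a minimizer, which exists by reflexivity. Comparison with $y=0$ and the optimality condition show that
\begin{equation}\label{eq:split}
\norm{A(z-z_s)}+s\norm{z_s}_q=f_z(s)\le\norm{Az}\,,\qquad\mu(z-z_s)\le s\;.
\end{equation}
As in the proof that the $K$- and $J$-methods are equivalent, we consider differences of such minimizers. They will serve as approximate singular vectors.

\begin{lemma}\label{le:singular}
If $A(X)$ is not closed, then there are arbitrarily small $\sigma>0$ for which some $y\in X$ satisfies
\[
\norm{y}_q\le5\,,\qquad\norm{Ay}\ge\sigma/2\,,\qquad\norm{A^*Ay}_*\le65\,\sigma^2\;.
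\]
\end{lemma}

\begin{proof}
By the closed range theorem, $A^*$ is not bounded below on $A(X)$. Thus we can choose $z$ with $Az\ne0$ and $\mu(z)$ arbitrarily small. The function $f=f_z$ is positive and concave, and $f(s)\le s\norm{z}_q$. Since $\norm{A(z-y)}\ge\norm{Az}-\mu(z)\norm{y}_q$ for all $y$, it is constant for $s\ge\mu(z)$. Hence $f(s)/\sqrt s$ attains its maximum at some $\sigma\in(0,\mu(z)]$. We scale $z$ so that $f(\sigma)=\sigma$. Then $f(\sigma/16)\le\sigma/4$ and $f(16\sigma)\le4\sigma$, and in particular $\norm{z_{\sigma/16}}_q\le4$ and $\norm{z_{16\sigma}}_q\le1/4$. Moreover,
\[
\norm{A(z-z_{\sigma/16})}\le\frac\sigma4\,,\qquad
4\sigma\ge\norm{A(z-z_{16\sigma})}\ge f(\sigma)-\sigma\norm{z_{16\sigma}}_q\ge\frac{3\sigma}4\;.
\]
Therefore $y:=z_{\sigma/16}-z_{16\sigma}$ has the first two properties. The second part of \eqref{eq:split} gives $\norm{A^*Ay}_*\le64\sigma^2+\sigma^2/64$.
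\end{proof}

\begin{theorem}[Converse Result and Saturation]\label{th:converse}
Let Assumption~\ref{as:linear} hold and $F=A$.
\begin{enumerate}
\item Let $0<\theta\le1$ and $\kappa:=2\theta/(2\theta+q-1)$. Then $E(\delta)=O(\delta^\kappa)$ if and only if
\begin{equation}\label{eq:source}
\abs{\inner{\xi}{z}}\le C\norm{A^*Az}_*^\theta\,\norm{z}_q^{1-\theta}\qquad\text{for all }z\in X\;.
\end{equation}
In this case the rate is attained for $\alpha\asymp\delta^{2-q\kappa}$.
\item If $A(X)$ is not closed, then $\limsup_{\delta\to0}\delta^{-2/(q+1)}E(\delta)>0$. If $A(X)$ is closed, then $E(\delta)\asymp\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\Psi(z):=\norm{A^*Az}_*^\theta\norm{z}_q^{1-\theta}$.
\smallskip

\emph{Sufficiency.} Let $t:=\delta^\kappa\le1$ and $\alpha:=\delta^2/t^q=t^{1+(q-1)(1-\theta)/\theta}\le t$. With $S_1:=t\norm{A^*Az}_*$ and $S_2:=\alpha t^{q-1}\norm{z}_q$, we have $\delta\norm{Az}\le(S_1S_2)^{1/2}$ by \eqref{eq:CS}, and $\alpha\Psi(z)=S_1^\theta S_2^{1-\theta}$. Thus \eqref{eq:source} implies \eqref{eq:key}, and Proposition~\ref{pr:estimate} gives the rate. Changing $\alpha$ by a factor bounded above and below only affects $M$.
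\smallskip

\emph{Necessity for $\theta<1$.} By Theorem~\ref{th:exact}, the rate $O(\delta^\kappa)$ implies
\begin{equation}\label{eq:Delta}
\Delta(t)\ge c\,t^{1/\kappa}=c\,t^{1+(q-1)/(2\theta)}\qquad\text{for all small }t\;.
\end{equation}
Any $z$ with $\inner{\xi}{z}>0$ belongs to $K_t$ if $t^{q-1}$ is a fixed small multiple of $\inner{\xi}{z}/\norm{z}_q$. Hence
\begin{equation}\label{eq:H}
\abs{\inner{\xi}{z}}\le C\mu(z)^{2\theta}\norm{z}_q\qquad\text{for all }z\in X\;.
\end{equation}
Fix $\varepsilon>0$ with $\gamma:=(1+2\varepsilon)^\theta\,2^{\theta-1}<1$. We claim that for every $z$ there exists $y$ with
\begin{equation}\label{eq:step}
\abs{\inner{\xi}{z-y}}\le C\Psi(z)\,,\qquad\norm{y}_q\le\norm{z}_q/2\,,\qquad\Psi(y)\le\gamma\Psi(z)\;.
\end{equation}
If $\norm{Az}^2\ge\varepsilon\norm{A^*Az}_*\norm{z}_q$, then $\varepsilon\mu(z)^2\norm{z}_q\le\norm{A^*Az}_*$, and by \eqref{eq:H} we can take $y=0$. Otherwise let $s:=2\norm{Az}/\norm{z}_q$ and $y:=z_s$. By \eqref{eq:split} we have $\norm{y}_q\le\norm{z}_q/2$ and
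\[
\norm{A^*A(z-y)}_*\le s\norm{Az}\le2\varepsilon\norm{A^*Az}_*\,,
\]
so that $\Psi(y)\le\gamma\Psi(z)$. Since $\mu(z-y)^2\le s^2\le4\norm{A^*Az}_*/\norm{z}_q$, the first inequality in \eqref{eq:step} follows from \eqref{eq:H}. Iterating \eqref{eq:step}, we obtain $\abs{\inner{\xi}{z}}\le C\Psi(z)/(1-\gamma)$.
\smallskip

\emph{Necessity for $\theta=1$, and saturation.} If $A(X)$ is closed, then $\mu(z)\ge c$ whenever $Az\ne0$, and hence $e(\delta)\asymp\delta$. Moreover $\xi\in\range(A^*)=A^*A(X)$, so \eqref{eq:source} holds with $\theta=1$.

Assume now that $A(X)$ is not closed. Let $z$ satisfy $\inner{\xi}{z}>0$ and $\norm{A^*Az}_*=1$; a multiple of $\ud$ is an example. Take $\sigma$ and $y$ from Lemma~\ref{le:singular}, with the sign of $y$ chosen so that $\inner{\xi}{y}\ge0$. If $\sigma$ is small enough, then $\hat z:=y+\sigma^2z$ satisfies
\[
\norm{\hat z}_q\le6\,,\quad\norm{A\hat z}\ge\sigma/3\,,\quad\norm{A^*A\hat z}_*\le66\sigma^2\,,\quad\inner{\xi}{\hat z}\ge\sigma^2\inner{\xi}{z}\;.
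\]
Thus $\hat z\in K_t$ for $t^{q-1}=\sigma^2\inner{\xi}{z}/6$, and $\Delta(t)\le198\,\sigma t$. It follows that
\begin{equation}\label{eq:liminf}
\liminf_{t\to0}\ t^{-(q+1)/2}\Delta(t)\le500\,\inner{\xi}{z}^{-1/2}\;.
\end{equation}
In particular there are $t_n\to0$ with $\Delta(t_n)<\delta_n:=Ct_n^{(q+1)/2}$. Then $e(\delta_n)\ge t_n$, which proves saturation. If $E(\delta)=O(\delta^{2/(q+1)})$, then \eqref{eq:Delta} holds with $\theta=1$, and \eqref{eq:liminf} gives $\inner{\xi}{z}\le(500/c)^2$. This is \eqref{eq:source} with $\theta=1$.
\end{proof}

\begin{remark}
By the Hahn--Banach theorem, \eqref{eq:source} with $\theta=1$ means that $\xi\in A^*A(X)$. For $q<2$ the range $A(X)$ is closed only if it is finite dimensional. Indeed, $A^*$ would otherwise embed $l^2$ into $l^{q_*}$, which is impossible \cite[Section 2.a]{LT77}. Thus for $q<2$ every operator of infinite rank saturates at $\delta^{2/(q+1)}$.

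If $A$ is bounded on $U$, denote its Hilbert space adjoint by $A^\star$. The fractional source condition
\begin{equation}\label{eq:fractional}
\partial\Rq(\ud)\in\range\bigl((A^\star A)^\nu\bigr)
\end{equation}
with $0<\nu\le1/2$ gives $\abs{\inner{\xi}{z}}\le C\norm{Az}^{2\nu}\norm{z}_U^{1-2\nu}$ by the interpolation inequality. By \eqref{eq:CS} it therefore implies \eqref{eq:source} with $\theta=\nu$. This recovers the rates of \cite{FrG12,GHS08} without any injectivity assumption.
\end{remark}

Our lower bounds refer to the norm $\norm{\cdot}_q$. The following examples show what remains of them in the weaker norm of $U$.

\begin{example}\label{ex:sharp}
Let $U=V=l^2$ with unit vectors $\phi_0,\phi_1,\dots$, let $w_i=1$, and let $\ud=\xi=\phi_0$. Divide the positive indices into consecutive blocks of lengths $1+N_k$, $k\ge1$. Let $g_k$ be supported in the $k$-th block, with first entry $\sigma_k>0$ and $N_k$ further entries $\sigma_kN_k^{-1/q_*}$. For numbers $\gamma_k\ge0$ put
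\[
Au:=\Bigl(u_0+\sum_k\gamma_k\inner{g_k}{u},\ \inner{g_1}{u},\ \inner{g_2}{u},\ \dots\Bigr)\;.
\]
Let $u$ be the minimizer for the noise $\eta=\delta\phi_k$ and any $\alpha>0$. Denote by $y$ its first entry in the $k$-th block, and put $d:=\norm{u-\ud}_U$. By \eqref{eq:opt}, $j(u)$ is a multiple of $g_k$ on this block. Hence $\inner{g_k}{u}=m\sigma_ky$, where $m=1$ if $N_k=0$ and $m=2$ otherwise, and
\begin{equation}\label{eq:exopt}
\alpha\bigl(\abs{y}^{q-1}\sgn y-\gamma_k\sigma_k\,j(u)_0\bigr)=\sigma_k(\delta-m\sigma_ky)\;.
\end{equation}
If $u_0>1/2$ and $y<\delta/(2\sigma_k)$, this forces $y>(\gamma_k\sigma_k)^{1/(q-1)}/2$. So for all $\alpha$
\begin{equation}\label{eq:exlower}
d\ge\tfrac12\min\bigl\{1,\ \delta/\sigma_k,\ (\gamma_k\sigma_k)^{1/(q-1)}\bigr\}\;.
\end{equation}

\emph{(a) Every exponent $\kappa$ is sharp in $U$.} Let $N_k=0$ and $\sigma_k=2^{-k}$. For $\theta<1$ take $\gamma_k=\sigma_k^{2\theta-1}$. Then $A$ is compact and injective. If $\norm{z}_q=1$ and $\beta=\norm{A^*Az}_*$, then $\abs{(Az)_0}\le\beta$ and $\sigma_k^2\abs{z_k}\le2\beta$. Hence
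\[
\abs{z_0}\le\beta+\sum_k\sigma_k^{2\theta}\min\{1,2\beta/\sigma_k^2\}\le C\beta^\theta\,,
\]
which is \eqref{eq:source}. Choosing $k$ with $\sigma_k\asymp\delta^{1-\kappa}$ in \eqref{eq:exlower}, we get $d\ge c\delta^\kappa$. For $\theta=1/2$ the rate is $\delta^{1/q}$ although the range condition fails, since $A^*\omega=\phi_0$ would require $\omega=(1,-1,-1,\dots)$.

For $\theta=1$ take $\gamma_k=0$, so that $A$ is diagonal and $A^*A\phi_0=\xi$. If $d<1/2$, then $\alpha j(u)_0=1-u_0$ gives $\alpha\le2d$, and \eqref{eq:exopt} gives $\sigma_k\delta\le\sigma_k^2d+2d^q$. With $\sigma_k\asymp\delta^{1-\kappa}$ we again obtain $d\ge c\delta^{\kappa}$.
\smallskip

\emph{(b) Condition \eqref{eq:fractional} with $\nu>1/2$ gives no better exponent than $1/q$.} Let $q<2$, $\gamma_k=1/k$, $N_k=2^k$, and choose $\sigma_k$ with $\norm{g_k}_U=1$. Then $A\colon U\to V$ is bounded and onto, and $\phi_0=A^\star(1,-\gamma_1,-\gamma_2,\dots)$. Therefore \eqref{eq:fractional} holds for every $\nu>0$. At the noise levels $\delta_k:=\sigma_k(\gamma_k\sigma_k)^{1/(q-1)}$, which decay exponentially, \eqref{eq:exlower} nevertheless gives $d\ge\frac12(\delta_k/k)^{1/q}$. Note that the higher order estimate of \cite{Gra20} requires coconvexity of the penalty term in the norm of $U$. The functional $\Rq$ is coconvex only in the norm of $X^*$, so that estimate does not apply here.
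\smallskip

\emph{(c) For general weights there is no saturation in $U$.} Take the diagonal operator from (a), but with the weights $w_k=2^{kqM}$ for some $M>0$. For $\alpha=\delta$, comparison with $\ud$ in \eqref{eq:T} gives $\norm{Ah}=O(\delta)$ and $\norm{h}_q=O(1)$. H\"older's inequality then yields $\norm{h}_U=O(\delta^{M/(M+1)})$. Thus the lower bounds in Theorems~\ref{th:exact} and~\ref{th:converse} would be false in the norm of $U$.
\end{example}

\section{Convergence Rates for Non-linear Operators}

The error of linearization is quadratic in $h$, while the penalty term grows like $\norm{h}_q^q$ off the support. For $q<2$ this difference allows us to transfer the preceding results.

\begin{assumption}\label{as:nonlinear}
Let $1<q<2$ and assume the following:
\begin{enumerate}
\item The operator $F\colon\dom(F)\subset U\to V$ is weakly sequentially closed, and $\ud$ is the only $\Rq$-minimizing solution of $F(u)=v$.
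\item On a neighborhood of $\ud$ in $X$, the operator $F$ is defined and Fr\'echet differentiable, and $A:=F'(\ud)$ satisfies $\norm{F'(u)-A}_{X\to V}\le L\norm{u-\ud}_q$.
\item The operator $A$ is injective on $PX$.
\end{enumerate}
\end{assumption}

By \cite[Propositions 5 and 7]{GHS08}, the first condition implies that minimizers of \eqref{eq:T} exist and that they converge to $\ud$ in $X$ as $\delta\to0$, provided $\alpha\to0$ and $\delta^2/\alpha\to0$. For a minimizer $u=\ud+h$ near $\ud$ we write
\[
b:=v^\delta-F(u)=\eta-Ah-n\,,\qquad\text{where}\qquad\norm{n}\le L\norm{h}_q^2\;.
\]
It satisfies the optimality condition
\begin{equation}\label{eq:optF}
F'(u)^*b=\alpha\,j(u)\;.
\end{equation}
From now on $E$ refers to $F$, while $\Delta$, $a$, and $e$ refer to $A$. We also need
\[
k(s):=\max\bigl\{\inner{\xi}{z}:\norm{z}_q\le1,\ \norm{Az}\le s\bigr\}\,,\qquad s>0\,,
\]
a dual form of the distance function used in approximate source conditions (compare \cite{Hei09}). The function $k$ is positive, bounded, and non-decreasing, and $k(s)/s$ is non-increasing. In particular $k$ is continuous. By homogeneity,
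\begin{equation}\label{eq:k}
\abs{\inner{\xi}{z}}\le k(s)\bigl(\norm{z}_q+\norm{Az}/s\bigr)\qquad\text{for all }z\in X\;.
\end{equation}

\begin{lemma}\label{le:energy}
Let $\ud+h$ be a minimizer of \eqref{eq:T} with $\norm{h}_q\le s$, where $s$ is small, and put $W:=k(s)/s$. Then
\[
\norm{b}^2+\alpha\norm{Qh}_q^q\le C\bigl(\delta^2+\alpha^2W^2+\alpha Ws^2\bigr)\,,\qquad
\norm{b}\le C\bigl(\delta+\alpha W+s^2\bigr)\;.
\]
\end{lemma}

\begin{proof}
We compare with $\ud$ and use \eqref{eq:convex}, \eqref{eq:k}, and $\norm{Ah}\le\delta+\norm{b}+Ls^2$. This gives
\[
\frac12\norm{b}^2+\frac\alpha q\norm{Qh}_q^q\le\frac{\delta^2}2+\alpha W\bigl((1+L)s^2+\delta+\norm{b}\bigr)\;.
\]
Both estimates follow from Young's inequality.
\end{proof}

\begin{lemma}\label{le:alpha}
Let $\xi$ vanish on $\ker A$, let $0<\delta\le\Delta(t)$, and put $s:=\delta/(2t)$. Then
\[
\frac{\delta}{a(t)}\le\frac{3k(s)+t^{q-1}}{s}\;.
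\]
\end{lemma}

\begin{proof}
Let $\inner{\xi}{z}-t^{q-1}\norm{z}_q=1$. By \eqref{eq:split} we have $\mu(z-z_s)\le s<\Delta(t)/t$, and therefore $\inner{\xi}{z-z_s}\le t^{q-1}\norm{z-z_s}_q$. Moreover $\norm{z_s}_q\le\norm{Az}/s$ and $\norm{Az_s}\le2\norm{Az}$. With \eqref{eq:k} we obtain
\[
1\le\inner{\xi}{z_s}+t^{q-1}\norm{z_s}_q\le\bigl(3k(s)+t^{q-1}\bigr)\norm{Az}/s\;.
\]
Since $z\in K_t$, we have $\delta\norm{Az}\le t\norm{A^*Az}_*$. Now take the infimum over $z$.
\end{proof}

\begin{theorem}[Non-linear Operators]\label{th:nonlinear}
Under Assumption~\ref{as:nonlinear} the following are equivalent:
\begin{enumerate}
\item[(i)] $E(\delta)=o(\sqrt\delta)$ as $\delta\to0$.
\item[(ii)] $k(s)=o(s^{q-1})$ as $s\to0$.
\item[(iii)] The functional $\xi$ vanishes on $\ker A$, and $e(\delta)=o(\sqrt\delta)$ as $\delta\to0$.
\end{enumerate}
If they hold, then $E(\delta)\asymp e(\delta)$. Moreover, for small $\delta$ and $\alpha=a(2e(\delta))$, all minimizers satisfy $\norm{u_\alpha^\delta-\ud}_q\le Ce(\delta)$.
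\end{theorem}

\begin{proof}
Throughout the proof, $u=\ud+h$ is a minimizer and $d:=\norm{h}_q$.
\smallskip

\emph{Step 1: (i) implies (ii).} Suppose that $k(s_l)\ge c_0s_l^{q-1}$ for some $c_0>0$ and $s_l\to0$. Fix $\gamma\in(q-1,1)$, and let $s$ maximize $k(s)/s^\gamma$ over $[s_l,\infty)$. The maxima tend to infinity with $l$. We thus obtain a sequence $s\to0$ along which
\[
k(s)\ge c_0s^{q-1}\qquad\text{and}\qquad k(Ns)\le N^\gamma k(s)\quad\text{for all }N\ge1\;.
\]
Choose $z$ with $\norm{z}_q\le1$, $\norm{Az}\le s$, and $\inner{\xi}{z}=k(s)$. Put $\tilde u:=\ud-\beta sz$, where $4\beta^{q-1}=c_0$. By convexity and \eqref{eq:holder},
\[
\bigl(\Rq(\tilde u)-\Rq(\ud)\bigr)/q\le-\beta s\inner{j(\tilde u)}{z}\le-\beta s\,k(s)/2\;.
\]
The data $v^\delta:=F(\tilde u)$ have noise level at most $\delta:=Cs^2$. By (i) there are $\alpha>0$ and a minimizer with $d=o(s)$. Comparing it with $\tilde u$ and using \eqref{eq:convex}, we find
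\begin{equation}\label{eq:compare}
\tfrac12\norm{b}^2\le\alpha\bigl(-\inner{\xi}{h}-\beta s\,k(s)/2\bigr)\;.
\end{equation}
In particular $d>0$. With $N:=\max\{1,\norm{Ah}/(ds)\}$ we have $-\inner{\xi}{h}\le dN^\gamma k(s)$, and therefore $dN^\gamma\ge\beta s/2$. This implies that $N\to\infty$ and $Nd/s\to\infty$. Hence eventually $\norm{b}\ge Nds-Cs^2\ge Nds/2$, and \eqref{eq:compare} yields $s\norm{b}\le4\alpha N^{\gamma-1}k(s)$. On the other hand, \eqref{eq:holder} and \eqref{eq:optF} show that eventually
\[
\alpha k(s)/2\le\alpha\inner{j(u)}{z}\le(s+Ld)\norm{b}\le2s\norm{b}\;.
\]
As $N^{\gamma-1}\to0$, this is a contradiction.
\smallskip

\emph{Step 2: (ii) and (iii) are equivalent.} Step 1 used only the second part of Assumption~\ref{as:nonlinear}, so it applies to the linear operator $A$. Together with Theorem~\ref{th:exact}, it shows that (iii) implies (ii). Conversely, (ii) implies that $\xi$ vanishes on $\ker A$, and \eqref{eq:k} gives
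\begin{equation}\label{eq:Omega}
\norm{Az}\ge t\,\Omega(t)\norm{z}_q\quad\text{for }z\in K_t\,,\qquad\Omega(t):=\frac{t^{q-1}}{k(t)}-1\;.
\end{equation}
Here $\Omega(t)\to\infty$ as $t\to0$. By \eqref{eq:CS} we have $\Delta(t)\ge t^2\Omega(t)$, which proves (iii).
\smallskip

\emph{Step 3: (ii) implies the upper bound, and hence (i).} Let $t:=2e(\delta)$, $\alpha:=a(t)$, and $s:=\delta/(2t)$. By Lemmas~\ref{le:basic} and~\ref{le:alpha}, both $\alpha$ and $\delta^2/\alpha$ are $O(t)$. Thus the minimizers converge to $\ud$. Suppose that $d/t\to\infty$ along a sequence of minimizers with $\delta\to0$. We show that along a subsequence
\begin{equation}\label{eq:goal}
\norm{Ah}+\norm{Qh}_q=o(d)\,,
\end{equation}
which contradicts Lemma~\ref{le:support}.

Put $W:=k(d)/d=o(d^{q-2})$. Lemma~\ref{le:alpha} gives
\[
\begin{aligned}
\delta/\alpha&\le3W+t^{q-1}/d=o(d^{q-2})&&\text{if }d\le s\,,\\
\delta^2/\alpha&\le2t\bigl(3k(d)+t^{q-1}\bigr)=o(d^q)&&\text{if }d\ge s\;.
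\end{aligned}
\]
In terms of $\lambda:=\delta/d^2$ and $\Lambda:=\alpha/d^{4-q}$, this shows that
\begin{equation}\label{eq:min}
\min\{\lambda,\lambda^2\}/\Lambda\to0\;.
\end{equation}
After passing to a subsequence, $\Lambda$ is either bounded or tends to infinity.

If $\Lambda$ is bounded, then \eqref{eq:min} implies that $\lambda\to0$ and $\lambda^2/\Lambda\to0$. Hence $\delta=o(d^2)$, and the terms $\delta^2$, $\alpha^2W^2$, and $\alpha Wd^2$ are all $o(\alpha d^q)$. Since $\alpha d^q=O(d^4)$, Lemma~\ref{le:energy} gives $\norm{Qh}_q=o(d)$ and $\norm{b}=o(d^2)$. Thus $\norm{Ah}=O(d^2)$, and \eqref{eq:goal} holds.

If $\Lambda\to\infty$, then \eqref{eq:min} implies that $\lambda/\Lambda\to0$. Hence $\delta$, $\alpha W$, and $d^2$ are all $o(\alpha d^{q-2})$, and by Lemma~\ref{le:energy} so is $\norm{b}$. Therefore \eqref{eq:optF} can be written as
\[
A^*(\eta-Ah-n)=\alpha\bigl(j(u)+r'\bigr)\,,\qquad\norm{r'}_*\le Ld\norm{b}/\alpha=o(d^{q-1})\;.
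\]
By Lemma~\ref{le:cone}, there exist $\tilde h$ and $r$ satisfying \eqref{eq:approx} with $M=3$. With $x:=j(u)-\xi$ we obtain, as in \eqref{eq:stab},
\[
\norm{A(h-\tilde h)}^2+\inner{n}{A(h-\tilde h)}+\alpha\inner{x}{h}
=\alpha\inner{x}{\tilde h}+\alpha\inner{r-r'}{h-\tilde h}=o(\alpha d^q)\;.
\]
Since also $\norm{n}^2=O(d^4)=o(\alpha d^q)$, it follows from \eqref{eq:monotone} that
\[
\norm{A(h-\tilde h)}^2+\alpha\norm{Qh}_q^q=o(\alpha d^q)\;.
\]
Both $\alpha$ and $\norm{A\tilde h}$ are $O(t)=o(d)$, so \eqref{eq:goal} holds again.
\smallskip

\emph{Step 4: (ii) implies the lower bound.} Let $t:=e(\delta)/2$, so that $t^2=o(\delta)$. Choose $z\in K_t$ with $\norm{z}_q=1$ and $t\norm{A^*Az}_*<\delta\norm{Az}$, and let $\eta:=-\delta Az/\norm{Az}$. Suppose that for some $\alpha>0$ there is a minimizer with $d\le4^{-1/(q-1)}t$. Then $d\le t/4$, and $\inner{j(u)}{z}\ge t^{q-1}/2$ by \eqref{eq:holder}. For small $\delta$ we have
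\[
\inner{b}{Az}\le\bigl(-\delta+\delta/4+Lt^2\bigr)\norm{Az}\le-\delta\norm{Az}/2\;.
\]
We apply \eqref{eq:optF} to $z$ and use \eqref{eq:Omega} and Lemma~\ref{le:energy} with $s=t$. This gives
\[
\tfrac12\alpha t^{q-1}+\tfrac12\delta t\,\Omega(t)\le\inner{b}{(F'(u)-A)z}\le Lt\norm{b}\le C\bigl(\alpha k(t)+\delta t\bigr)\;.
\]
For small $\delta$ this is impossible, whatever the value of $\alpha$. Hence $E(\delta)\ge ce(\delta)$.
\end{proof}

\begin{remark}
The exponent $\kappa$ in Theorem~\ref{th:converse} exceeds $1/2$ precisely if $\theta>(q-1)/2$. In this range, which includes $\theta=1/2$, the rate $E(\delta)=O(\delta^\kappa)$ therefore holds for $F$ if and only if \eqref{eq:source} holds for $A=F'(\ud)$. Likewise, $E(\delta)=o(\delta^{2/(q+1)})$ is impossible if $A$ has infinite rank.
\end{remark}

\begin{remark}
In (i) one cannot replace $o(\sqrt\delta)$ by $O(\sqrt\delta)$. Let $w_i=1$, $\ud=\phi_0$, and
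\[
F(u)=(u_0+u_1,\,u_1^m,\,u_2,\,u_3,\dots)\,,\qquad m=2,3,\dots\;.
\]
The choice $\alpha=\delta^2$ gives $\norm{F(u_\alpha^\delta)-v}=O(\delta)$, and so $E(\delta)=O(\delta^{1/m})$. For the data $F(\tilde u)$ with $\tilde u=(1-\delta^{1/m},\delta^{1/m},0,\dots)$, every minimizer satisfies $\Rq(u)\le\Rq(\tilde u)\le1-c\delta^{1/m}$. Hence $E(\delta)\asymp\delta^{1/m}$. All these operators have the same derivative at $\ud$, so from the rate $\sqrt\delta$ on the linearization no longer determines the error.
\end{remark}

\begin{remark}
The weaker hypotheses carry over to the setting of \cite{GHS08}, where $V$ is a reflexive Banach space and one minimizes $\norm{F(u)-v^\delta}^p+\alpha\Rq(u)$. Let $p>1$, $\alpha\asymp\delta^{p-1}$, and $\xi\in\range(A^*)$. Let $F$ either satisfy Assumption~\ref{as:nonlinear}, or be an arbitrary bounded linear operator, in which case $L=0$. Comparison with $\ud$ gives
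\[
\norm{b}^p+\alpha\norm{Qh}_q^q\le\delta^p+C\alpha\bigl(\delta+\norm{b}+L\norm{h}_q^2\bigr)\,,
\]
and Young's inequality yields $\norm{Ah}+\norm{Qh}_q^q\le C(\delta+L\norm{h}_q^2)$. Lemma~\ref{le:support} does not use the inner product of $V$, so $\norm{h}_q^q\le C(\delta+L\norm{h}_q^2)$. In the non-linear case the last term can be absorbed, because $h\to0$ and $q<2$. In both cases $\norm{h}_q=O(\delta^{1/q})$.
\end{remark}

\section{Conclusion}

For linear operators and $1<q\le2$, the worst case error of $l^q$ regularization at a sparse solution is determined up to constants by the quotient $\norm{A^*Az}_*/\norm{Az}$ on a family of cones. The rate $\delta^{1/q}$ is the middle of a scale of H\"older rates, each of which is equivalent to an interpolation inequality. The scale ends at $\delta^{2/(q+1)}$, which connects the classical limit $\delta^{2/3}$ for $q=2$ with linear convergence for $q=1$. For $q<2$ the same description applies to smooth non-linear operators at all rates faster than $\sqrt\delta$.

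The two-sided estimates are proved for Hilbert space data only, and the optimal parameter $a(2e(\delta))$ depends on $\ud$. We leave open whether a rule that uses only the operator, the data, and $\delta$ always attains the order $e(\delta)$.

\begin{thebibliography}{99}

\bibitem{BL76}
J.~Bergh and J.~L\"ofstr\"om.
\emph{Interpolation Spaces. An Introduction}. Springer, 1976.

\bibitem{DDD04}
I.~Daubechies, M.~Defrise, and C.~De~Mol.
An iterative thresholding algorithm for linear inverse problems with a sparsity constraint.
\emph{Comm. Pure Appl. Math.}, 57:1413--1457, 2004.

\bibitem{EKN89}
H.~W. Engl, K.~Kunisch, and A.~Neubauer.
Convergence rates for Tikhonov regularisation of non-linear ill-posed problems.
\emph{Inverse Problems}, 5:523--540, 1989.

\bibitem{Fle18}
J.~Flemming.
A converse result for Banach space convergence rates in Tikhonov-type convex regularization of ill-posed linear equations.
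\emph{J. Inverse Ill-Posed Probl.}, 26, 2018. arXiv:1712.01499.

\bibitem{FG18}
J.~Flemming and D.~Gerth.
Injectivity and weak*-to-weak continuity suffice for convergence rates in $\ell^1$-regularization.
\emph{J. Inverse Ill-Posed Probl.}, 26, 2018. arXiv:1701.03460.

\bibitem{FrG12}
K.~Frick and M.~Grasmair.
Regularization of linear ill-posed problems by the augmented Lagrangian method and variational inequalities.
\emph{Inverse Problems}, 28, 2012. arXiv:1204.0771.

\bibitem{Gra13}
M.~Grasmair.
Variational inequalities and higher order convergence rates for Tikhonov regularisation on Banach spaces.
\emph{J. Inverse Ill-Posed Probl.}, 21, 2013. arXiv:1107.2471.

\bibitem{Gra20}
M.~Grasmair.
Source conditions for non-quadratic Tikhonov regularisation.
arXiv:2002.09336, 2020.

\bibitem{GHS08}
M.~Grasmair, M.~Haltmeier, and O.~Scherzer.
Sparse regularization with $l^q$ penalty term.
\emph{Inverse Problems}, 24:055020, 2008. arXiv:0806.3222.

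\bibitem{GHS11}
M.~Grasmair, M.~Haltmeier, and O.~Scherzer.
Necessary and sufficient conditions for linear convergence of $\ell^1$-regularization.
\emph{Comm. Pure Appl. Math.}, 64:161--182, 2011.

\bibitem{Gro84}
C.~W. Groetsch.
\emph{The Theory of Tikhonov Regularization for Fredholm Equations of the First Kind}. Pitman, 1984.

\bibitem{Hei09}
T.~Hein.
Tikhonov regularization in Banach spaces---improved convergence rates results.
\emph{Inverse Problems}, 25:035002, 2009.

\bibitem{LT77}
J.~Lindenstrauss and L.~Tzafriri.
\emph{Classical Banach Spaces I}. Springer, 1977.

\bibitem{Mil21}
P.~Miller.
Variational regularization theory based on image space approximation rates.
\emph{Inverse Problems}, 37, 2021. arXiv:2009.00490.

\bibitem{Neu97}
A.~Neubauer.
On converse and saturation results for Tikhonov regularization of linear ill-posed problems.
\emph{SIAM J. Numer. Anal.}, 34:517--527, 1997.

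\bibitem{Neu09}
A.~Neubauer.
On enhanced convergence rates for Tikhonov regularization of nonlinear ill-posed problems in Banach spaces.
\emph{Inverse Problems}, 25:065009, 2009.

\bibitem{NHHKT10}
A.~Neubauer, T.~Hein, B.~Hofmann, S.~Kindermann, and U.~Tautenhahn.
Improved and extended results for enhanced convergence rates of Tikhonov regularization in Banach spaces.
\emph{Appl. Anal.}, 89:1729--1743, 2010.

\bibitem{Res05}
E.~Resmerita.
Regularization of ill-posed problems in Banach spaces: convergence rates.
\emph{Inverse Problems}, 21:1303--1314, 2005.

\end{thebibliography}

\end{document}
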